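\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the Fisher--Katz--Peng theorem]
{A short proof of the Fisher--Katz--Peng theorem in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher, Katz and Peng showed that the logarithm of an approximate group in a
simply connected nilpotent Lie group is nearly closed under sums and brackets.
We derive both statements, with explicit constants, from a single two-term
recursion.
\end{abstract}

\maketitle

\section{Introduction}

Freiman's theorem describes the finite sets of integers $A$ for which $|A+A|$ is
not much larger than $|A|$. To use it in a nilpotent Lie group, one passes to the
Lie algebra and must show that multiplicative structure turns into additive
structure. Tao \cite{Tao} did this for the Heisenberg group, and Fisher, Katz and
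Peng \cite{FKP} did it in every step. The purpose of this note is to give a
simpler proof of their theorem.

A finite nonempty subset $A$ of a group $N$ is a \emph{symmetric approximate group
with multiplicative constant $K$} if $A=A^{-1}$ and $AA\subset FA$ for some
$F\subset N$ with $|F|\le K$. We write $A^k$ for the $k$-fold product set, so that
$A^{-k}=A^k$ and $A^0=\{1\}$. For subsets $S,T$ of a Lie algebra and a scalar $q$,
we put $qS=\{qX: X\in S\}$ and $[S,T]=\{[X,Y]: X\in S,\ Y\in T\}$.

\begin{theorem}[Fisher--Katz--Peng]\label{main}
Let $N$ be a connected, simply connected nilpotent Lie group of step at most $n$,
and let $A\subset N$ be a symmetric approximate group with multiplicative
constant $K$.
\begin{enumerate}
\item There is a constant $L$ depending only on $n$ such that, for all integers
$k_1,\dots,k_l$,
\[
|\log(A^{k_1})+\dots+\log(A^{k_l})|\le K^{L(|k_1|+\dots+|k_l|)}\,|\log(A)|.
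\]
\item Define $B_0=\log(A)$ and $B_j=[B_0,B_{j-1}]$. For each $j\ge0$ there are a
rational number $q_j$ and a positive integer $r_j$, depending only on $j$ and $n$,
such that
\[
B_j\subset q_j\log(A^{r_j}).
\]
\end{enumerate}
\end{theorem}

This contains Theorem 1.1 of \cite{FKP}, where the constant in (1) is left
unspecified and a sum of several dilates is allowed in (2).

The difficulty is to express fixed multiples of $\log x+\log y$ and
$[\log x,\log y]$ as logarithms of words in $x$ and $y$. Identities of this kind go
back to Lazard's inversion of the Baker--Campbell--Hausdorff formula
\cite{Lazard}. In \cite{FKP} the word for the sum is built by matching each error
term with an iterated group commutator and clearing denominators, degree by
degree. Brackets then need a separate Vandermonde argument. Breuillard and Green
\cite[Sections 5 and 6]{BG} essentially reprove the theorem by quoting Lazard's
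formulas and the Hall--Petresco identity.

We use none of these tools, and we never have to identify an error term. Whatever
the coefficient of $t^j$ in $\log g(t)$ may be, doubling $t$ and raising $g(t)$ to
the power $2^j$ both multiply it by $2^j$. So we can cancel it by passing to
\[
g(t)^{2^j}g(2t)^{-1}.
\]
For example, in step two, starting from $g(t)=x^ty^t$, this gives
\[
\log\bigl((xy)^4(x^2y^2)^{-1}\bigr)=2(\log x+\log y).
\]

The cancellation principle is borrowed from numerical analysis. It is Richardson
extrapolation carried out in the group. Recursions that raise the order of a
product formula by composing rescaled copies of it are due to Suzuki \cite{Suzuki}
and Yoshida \cite{Yoshida} for sums, and to Jean and Koseleff \cite{JK} for Lie
polynomials; see also Childs and Wiebe \cite{CW}. The usual versions rescale $t$ by
irrational numbers, which would take us out of the group generated by $A$. Our
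contribution is to observe that integer rescalings suffice if the leading term is
allowed to grow by a fixed factor, and that the resulting recursion proves both
parts of Theorem~\ref{main}.

\section{Proofs}

We may assume that $n\ge2$. Let $\mathfrak n$ be the Lie algebra of $N$. We quote
only the following standard result \cite[Section 1.2]{CG}. The map
$\exp:\mathfrak n\to N$ is a bijection, with inverse $\log$, and for all
$U,V\in\mathfrak n$ the Baker--Campbell--Hausdorff formula
\begin{equation}\label{BCH}
\log(e^Ue^V)=U+V+\tfrac12[U,V]+\cdots
\end{equation}
holds. The omitted terms are finitely many fixed rational multiples of brackets
obtained from $[U,V]$ by applying $\operatorname{ad}U$ and $\operatorname{ad}V$
one or more times.

For $x\in N$ and real $t$, put $x^t=\exp(t\log x)$. We write $O(t^s)$ for an
$\mathfrak n$-valued polynomial in $t$ that is divisible by $t^s$. Formula
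\eqref{BCH} has two immediate consequences.
\begin{itemize}
\item[(a)] For $x_1,\dots,x_l\in N$, the function $\log(x_1^t\cdots x_l^t)$ is a
polynomial in $t$ of degree at most $n$, of the form $t\sum_i\log x_i+O(t^2)$.
Indeed, iterating \eqref{BCH} expands it in brackets of the vectors $t\log x_i$,
and a bracket with $s$ entries has degree $s$ in $t$ and vanishes if $s>n$.
\item[(b)] If $U$ and $V$ are polynomials in $t$ with $[U,V]=O(t^s)$, then
$\log(e^Ue^V)=U+V+O(t^s)$.
\end{itemize}

For $1\le d\le n$, define the positive integers
\[
m_d=\prod_{j=d+1}^n(2^j-2^d),\qquad L_d=\prod_{j=d+1}^n(2^j+2),
\]
where an empty product is $1$.

\begin{lemma}\label{lead}
Let $x_i\in A^{k_i}$ for $1\le i\le l$, and put $k=|k_1|+\dots+|k_l|$. If
\[
\log(x_1^t\cdots x_l^t)=t^dP+O(t^{d+1})
\]
with $P\in\mathfrak n$ and $1\le d\le n$, then $m_dP\in\log(A^{L_dk})$.
\end{lemma}

\begin{proof}
Define
\[
g_d(t)=x_1^t\cdots x_l^t,\qquad
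g_j(t)=g_{j-1}(t)^{2^j}\,g_{j-1}(2t)^{-1}\quad(d<j\le n).
\]
Since $x_i^{2t}=x_i^tx_i^t$, each $g_j(t)$ is a product of factors $x_i^{\pm t}$,
and step $j$ multiplies the number of factors with a given index $i$ by $2^j+2$.
As $A$ is symmetric, it follows that $g_n(1)\in A^{L_dk}$. Also, by (a), each
$\log g_j(t)$ is a polynomial of degree at most $n$.

We claim that
\begin{equation}\label{claim}
\log g_j(t)=t^dP_j+O(t^{j+1}),\qquad\text{where } P_d=P,\quad
P_j=(2^j-2^d)P_{j-1}.
\end{equation}
For $j=d$ this is the hypothesis. Suppose it holds for $j-1$, and let $Z$ be the
coefficient of $t^j$ in $\log g_{j-1}(t)$. Then $g_j(t)=e^Ue^V$ with
\begin{align*}
U&=2^j\log g_{j-1}(t)=2^jt^dP_{j-1}+2^jt^jZ+O(t^{j+1}),\\
V&=-\log g_{j-1}(2t)=-2^dt^dP_{j-1}-2^jt^jZ+O(t^{j+1}).
\end{align*}
Because $[P_{j-1},P_{j-1}]=0$ and $d\ge1$, we have $[U,V]=O(t^{j+1})$. By (b),
\[
\log g_j(t)=U+V+O(t^{j+1})=t^dP_j+O(t^{j+1}),
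\]
which proves the claim.

For $j=n$, the error in \eqref{claim} has degree at most $n$ and is divisible by
$t^{n+1}$, so it is zero. Hence $\log g_n(1)=P_n=m_dP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Put $k=|k_1|+\dots+|k_l|$. By (a), for any $x_i\in A^{k_i}$ the lemma applies
with $d=1$ and $P=\sum_i\log x_i$. Therefore
\[
\log(A^{k_1})+\dots+\log(A^{k_l})\subset \frac1{m_1}\log(A^{L_1k}).
\]
From $AA\subset FA$ we get $A^s\subset F^{s-1}A$ for $s\ge1$, so $|A^s|\le K^s|A|$
for all $s\ge0$. Since $\log$ is a bijection, (1) holds with $L=L_1$.

(2) Let $x=e^X\in A$ and $y=e^Y\in A^r$, where $r\ge1$. By \eqref{BCH},
\[
\log(x^{\pm t}y^{\pm t})=\pm t(X+Y)+\tfrac12t^2[X,Y]+O(t^3),
\]
with the same sign throughout. The bracket of these two polynomials is $O(t^3)$,
so (b) gives the familiar expansion
\[
\log(x^ty^tx^{-t}y^{-t})=t^2[X,Y]+O(t^3).
\]
The lemma, applied to $x,y,x^{-1},y^{-1}$ with $d=2$, now shows that
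\[
[\log(A),\log(A^r)]\subset\frac1{m_2}\log(A^{2L_2(r+1)}).
\]
By induction on $j$ and linearity of the bracket,
$B_j\subset m_2^{-j}\log(A^{r_j})$, where $r_0=1$ and $r_j=2L_2(r_{j-1}+1)$.
\end{proof}

\end{document}
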